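\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Identities of the simple $n$-Lie algebra]
{Polynomial identities of the simple\\ finite dimensional $n$-Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the polynomial identities of the vector product of $n$ vectors in an $(n+1)$-dimensional space in characteristic zero.
For every $n$ this simple $n$-Lie algebra has a basis of two explicit identities of degree $4n-3$,
and all subvarieties of the variety which it generates are finitely based.
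\end{abstract}

\maketitle

An $n$-Lie algebra in the sense of V.T. Filippov \cite{F85} is a vector space over a field $K$ with an alternating $n$-linear bracket such that all operators
\[
\ad(x_1,\ldots,x_{n-1}):y\mapsto[x_1,\ldots,x_{n-1},y]
\]
are derivations. The basic example is the space $A=K^{n+1}$ with the standard scalar product and with the vector product defined by
\[
\langle a_0,[a_1,\ldots,a_n]\rangle=\det(a_0,a_1,\ldots,a_n).
\]
W. Ling \cite{L} proved that for $n\geq 3$ it is the only simple finite dimensional $n$-Lie algebra over an algebraically closed field of characteristic zero.

We consider the problem of finding a basis of the identities of $A$. For $n=2$ the algebra $A$ is a form of $sl_2$,
and the problem was solved in 1973 by Yu.P. Razmyslov \cite{R73,R94}, who also proved that all subvarieties are finitely based.
Filippov \cite{F81} reduced the basis to one identity. To our knowledge, no basis was known for any $n\geq 3$.
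The earlier results concern polynomials with few brackets. The identities with two brackets were classified in \cite{Ro},
and the components of the free $n$-Lie algebra with at most four brackets were decomposed in \cite{FHSW,FHW,MS}.
Note that a simple finite dimensional anticommutative algebra in characteristic zero need not have a finite basis at all \cite{K}.
We solve the problem for all $n$:

\medskip
\noindent{\bf Theorem.}
{\it Let $K$ be a field of characteristic $0$ and let $n\geq 2$. In the class of $n$-Lie algebras all identities of $A$ follow from
\begin{equation}\label{cube}
D^3[y_1,\ldots,y_n]=\sum_{i=1}^n[y_1,\ldots,D^3y_i,\ldots,y_n],
\end{equation}
where $D=\ad(x_1,\ldots,x_{n-1})$, and
\begin{equation}\label{standard}
\sum_{\sigma\in\mathrm{Sym}(4)}(-1)^{\sigma}D_{\sigma(1)}D_{\sigma(2)}D_{\sigma(3)}D_{\sigma(4)}y=0,
\end{equation}
where $D_i=\ad(z_1,\ldots,z_{n-2},x_i)$. Both identities hold in $A$ and neither follows from the other.
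Every subvariety of the variety generated by $A$ has a finite basis of identities.}
\medskip

For $n=2$ these are the identities of Razmyslov, and we obtain a new proof of his theorem.
We pair a polynomial with one more variable, so that monomials become trees without a root.
A tree with at least three inner vertices can be shortened at two different ends.
Comparing the two shortenings by means of representations of the general linear group,
we find that, beyond the defining identity of $n$-Lie algebras, new identities can arise from a single Young diagram only.

\section{Preliminaries}

From now on $\operatorname{char}K=0$, $n\geq 2$ and $d=n+1$.
Let $U$ be a vector space with basis $x_1,x_2,\ldots$ whose dimension is finite, at least $d$, and at least as large as the degrees under consideration.
We write $N(\lambda)$ for the irreducible $GL(U)$-module and $S(\lambda)$ for the irreducible module of the symmetric group which correspond to a partition $\lambda$.
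Homomorphisms of $GL(U)$-modules are equivariant. We refer to \cite{H,M} for the representation theory and to \cite{D} for its use in the study of identities.

We treat partitions as integer vectors, denote the unit vectors by $e_i$, and put $\one=e_1+\cdots+e_d$.
For partitions $\kappa$ and $\nu$ we write $\kappa\prec\nu$ if $n$ coordinates of $\nu-\kappa$ are equal to $1$ and the others to $0$.
Put $W=\Lambda^nU$. The Pieri rule gives
\[
N(\kappa)\otimes W\cong\bigoplus_{\kappa\prec\nu}N(\nu).
\]
For a polynomial functor $P$ let $P^{(1)}$ be the part of $P(U\oplus Ky)$ which is linear in $y$,
and let $P^{(2)}$ be the part of $P(U\oplus Ky_1\oplus Ky_2)$ which is linear in $y_1$ and in $y_2$.
By the branching rule, $N(\lambda)^{(1)}$ is the direct sum of the modules $N(\lambda-e_i)$ for which $\lambda-e_i$ is a partition.

Let $F$ be the free algebra on $U$ with an alternating $n$-linear bracket and let $F_k$ be the span of the monomials with $k$ brackets.
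Let $T\subset F$ be the ideal of the identities of $A$, let $T_k=T\cap F_k$, and let $T_k^0\subseteq T_k$ consist of the consequences of identities with fewer than $k$ brackets.

We shall use the universal invariant form of $F$, a construction from the theory of cyclic operads \cite{GK}.
Let $C$ be the space spanned by multilinear alternating symbols $(u_0,u_1,\ldots,u_n)$, $u_i\in F$, subject to the relations
\begin{equation}\label{move}
([u_1,\ldots,u_n],v_1,\ldots,v_n)=([v_1,\ldots,v_n],u_1,\ldots,u_n).
\end{equation}
Put $\langle u,[v_1,\ldots,v_n]\rangle=(u,v_1,\ldots,v_n)$ and extend this by linearity.
Then (\ref{move}) says that $\langle u,v\rangle=\langle v,u\rangle$ if $u$ and $v$ are brackets.
For $k\geq 1$ let $C_k$ be the span of all $\langle u,v\rangle$ with $k$ brackets in $u$ and $v$ together.

Reading the symbols as determinants, we evaluate the elements of $C_k$ on linear maps $U\to A$.
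Let $I_k$ be the kernel of the evaluation. Then $Q_k=C_k/I_k$ is a space of polynomial functions of degree $k(n-1)+2$.
The substitution of $[u_1,\ldots,u_n]$, $u_i\in U$, for $y$ or for $y_1$ defines maps
\[
\gamma:C_{k-1}^{(1)}\otimes W\to C_k,\qquad \gamma:C_{k-1}^{(2)}\otimes W\to C_k^{(1)},\qquad k\geq 2,
\]
and similar maps for $Q$. The surjective maps $U\to A$ are dense among all linear maps and the brackets span $A$. Hence
\begin{equation}\label{nonzero}
\gamma(q\otimes W)\neq 0\quad\text{for every nonzero $q$ in $Q_{k-1}^{(1)}$ or $Q_{k-1}^{(2)}$.}
\end{equation}
Finally, put $J_k=\gamma(I_{k-1}^{(1)}\otimes W)\subseteq I_k$.

\begin{lemma}\label{trees}
{\rm (i)} The map $f\mapsto\langle y,f\rangle$ is an isomorphism $F_k\to C_k^{(1)}$, $k\geq 1$, and it sends $T_k$ onto $I_k^{(1)}$.

{\rm (ii)} Both maps $\gamma$ are surjective.

{\rm (iii)} For $k\geq 2$ the isomorphism {\rm (i)} sends $T_k^0$ onto $J_k^{(1)}$.
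\end{lemma}

\begin{proof}
It suffices to consider multilinear elements. Up to sign, a symbol $(u_0,\ldots,u_n)\in C_k$ with monomial entries
is a tree with labelled leaves and $k$ inner vertices of valency $d$, one of which is marked.
The relation (\ref{move}) moves the mark along an edge. Since a tree has no cycles, each unmarked tree gives exactly one basis element of $C_k$.
Marking the vertex adjacent to the leaf $y$, we get a bijection with the monomials of $F_k$.
As the scalar product of $A$ is nondegenerate, this proves (i).

If $k\geq 2$, then at least two inner vertices are adjacent to $n$ leaves each, and one of them avoids any prescribed leaf. This proves (ii).

The space $T_k^0$ is spanned by the polynomials $[h,u_2,\ldots,u_n]$ and $h([u_1,\ldots,u_n])$, where $u_i\in U$ and $h$ is an identity with $k-1$ brackets,
in the second case linear in the variable which is replaced. The space $J_k^{(1)}$ is spanned by elements $\gamma(g\otimes u_1\wedge\cdots\wedge u_n)$,
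where $g$ vanishes on $A$ and either $u_1=y$ or $y$ occurs in $g$. By (i), in the first case these are the elements
\[
\langle[y,u_2,\ldots,u_n],h\rangle=-\langle y,[h,u_2,\ldots,u_n]\rangle,
\]
and in the second case they are the elements $\langle y,h([u_1,\ldots,u_n])\rangle$. This proves (iii).
\end{proof}

For partitions $\kappa$ and $\lambda$ put
\[
\cM(\kappa,\lambda)=\{\nu\mid\kappa\prec\nu\prec\lambda\},\quad H(\kappa,\lambda)=\Hom(N(\kappa)\otimes W\otimes W,N(\lambda)).
\]
The decomposition of $N(\kappa)\otimes W$ splits $H(\kappa,\lambda)$ into lines $H_{\nu}=\Hom(N(\nu)\otimes W,N(\lambda))$, $\nu\in\cM(\kappa,\lambda)$.
A sum of some of these lines will be called a coordinate subspace. Let $\tau$ be the involution of $H(\kappa,\lambda)$ which exchanges the two factors $W$.

\begin{lemma}\label{flip}
The only $\tau$-invariant coordinate subspaces of $H(\kappa,\lambda)$ are $0$ and $H(\kappa,\lambda)$.
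\end{lemma}

\begin{proof}
We may assume that $H(\kappa,\lambda)\neq 0$ and, passing to annihilators, work in the dual space $H^{\ast}=\Hom(N(\lambda),N(\kappa)\otimes W\otimes W)$.
By skew Howe duality \cite{H},
\[
\Lambda(U)^{\otimes m}=\Lambda(U\otimes K^m)\cong\bigoplus_{\mu_1\leq m}N(\mu)\otimes V_m(\mu'),
\]
where $\mu'$ is the conjugate partition and $V_m(\mu')$ is the irreducible $gl_m$-module of highest weight $\mu'$.
Apply this for $m=r,r+1,r+2$, where $r\geq\lambda_1$. Then $H^{\ast}$ becomes the space of the $gl_r$-highest vectors of weight $(\kappa',n,n)$ in $V_{r+2}(\lambda')$.
The coordinate lines are spanned by the Gelfand--Tsetlin vectors $\xi_{\nu'}$ with upper rows $\lambda',\nu',\kappa'$.
Up to sign, $\tau$ is the transposition $s$ of the last two basis vectors of $K^{r+2}$.

Let $c_m=\sum_{a,b\leq m}E_{ab}E_{ba}$ be the Casimir element of $gl_m$, and put $E^+=E_{r+1,r+2}$, $E^-=E_{r+2,r+1}$. Then
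\[
E^+E^-+E^-E^+=c_{r+2}+c_r-c_{r+1}-sc_{r+1}s.
\]
On $H^{\ast}$ the elements $c_r$ and $c_{r+2}$ are scalar, $c_{r+1}$ is diagonal, and $E^+E^-=E^-E^+$.
Hence an $s$-invariant coordinate subspace is invariant under $E^-E^+$.

The rows $\rho$ which interlace both $\lambda'$ and $\kappa'$ are the integer points of a box, that is, of a product of intervals.
By the Gelfand--Tsetlin formulas \cite[Section 2]{Mo}, $E^{\pm}\xi_{\rho}$ is a linear combination of the vectors $\xi_{\rho\pm e_i}$ with $\rho\pm e_i$ in the box,
and all its coefficients are nonzero. So $\xi_{\rho+e_i-e_j}$, $i\neq j$, occurs in $E^-E^+\xi_{\rho}$ whenever $\rho$ and $\rho+e_i-e_j$ lie in the box.
Such steps connect any two points of a box which have the same sum of coordinates.
Therefore an invariant coordinate subspace which contains one $\xi_{\nu'}$ contains all of them.
\end{proof}

\section{The relatively free algebra}

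For $k\geq 1$ we consider two sets of partitions with $d$ parts, some of which may be zero:
\begin{align*}
\cB_k&=\{\beta\vdash k(n-1)+2\mid\beta_1\leq k,\ \beta_i\equiv k\ (\mathrm{mod}\ 2)\text{ for all }i\leq d\},\\
\cA_k&=\{\alpha\vdash k(n-1)+1\mid\alpha_1\leq k,\ \alpha_p\not\equiv k\ (\mathrm{mod}\ 2)\text{ for exactly one }p\leq d\}.
\end{align*}
We call $p$ the exceptional index of $\alpha$. If $\alpha\in\cA_{k-1}$ has exceptional index $p$, then
\[
\alpha^+=\alpha+\one-e_p
\]
is the only $\beta\in\cB_k$ with $\alpha\prec\beta$. Conversely, let $\beta\in\cB_k$, $k\geq 2$, and put $\beta_0=k$.
We call $p\leq d$ admissible for $\beta$ if $\beta-\one+e_p\in\cA_{k-1}$. Note that
\begin{equation}\label{size}
\beta_n+\beta_d\geq 2,\qquad\sum_{i=1}^d(k-\beta_i)=2(k-1).
\end{equation}
If $\beta_d=0$, then $d$ is the only admissible index. If $\beta_d>0$, then $p$ is admissible if and only if $\beta_p<\beta_{p-1}$.
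By (\ref{size}) an admissible index always exists.

\begin{proposition}\label{decomposition}
For $k\geq 1$
\[
Q_k\cong\bigoplus_{\beta\in\cB_k}N(\beta),\qquad Q_k^{(1)}\cong\bigoplus_{\alpha\in\cA_k}N(\alpha).
\]
If $k\geq 2$ and $\alpha\in\cA_{k-1}$, then $\gamma(N(\alpha)\otimes W)=N(\alpha^+)$ in $Q_k$.
\end{proposition}

\begin{proof}
Let $R_k$ be the space of the polynomial functions of a linear map $U\to A$ which are multiplied by $(\det g)^k$ under every orthogonal transformation $g$ of $A$.
Since $[ga_1,\ldots,ga_n]=(\det g)g[a_1,\ldots,a_n]$, we have $Q_k\subseteq R_k$.
By classical invariant theory \cite{H}, $R_k$ is the direct sum of the modules $N(\beta_1,\ldots,\beta_d)$ with all $\beta_i\equiv k\pmod 2$, each taken once.
In a nonzero tree the leaves adjacent to one vertex have different labels. So the degree in each variable is at most $k$, and only $\beta\in\cB_k$ can occur in $Q_k$.

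Each $\alpha\in\cA_k$ is obtained by removing a box from exactly one element of $\cB_k$, namely $\alpha+e_p$, and no other partitions arise in this way.
Thus the second decomposition follows from the first.

We prove the first by induction, starting from $Q_1=\Lambda^dU$.
Let $\alpha\in\cA_{k-1}$. By (\ref{nonzero}) the module $\gamma(N(\alpha)\otimes W)$ is nonzero, and by the Pieri rule it can only be $N(\alpha^+)$.
Every element of $\cB_k$ is of the form $\alpha^+$.
\end{proof}

Together with Lemma \ref{trees} this gives the cocharacter of $A$. For $n=2$ it is well known, see \cite{D,R94}.

\begin{corollary}\label{cocharacter}
The multilinear component of degree $k(n-1)+1$, $k\geq 1$, of the relatively free algebra $F/T$ is isomorphic to $\bigoplus_{\alpha\in\cA_k}S(\alpha)$.
\end{corollary}

\begin{proposition}\label{acc}
The verbal ideals which contain the identities of $A$ satisfy the ascending chain condition.
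\end{proposition}

\begin{proof}
Let $f_{\alpha}$ be a highest weight vector of $N(\alpha)\subseteq F/T$. A proper verbal ideal of $F/T$ is determined by the set of the $f_{\alpha}$ which it contains.
Attach to $\alpha\in\cA_k$ the vector $(k-\alpha_1,\alpha_1-\alpha_2,\ldots,\alpha_n-\alpha_d,\alpha_d)$ with nonnegative entries.
By Dickson's lemma, every infinite sequence of distinct such partitions contains some $\alpha\in\cA_k$ and a later $\tilde\alpha\in\cA_{k+l}$
with the same exceptional index and with a componentwise larger vector. Then $l\geq 1$, and $\delta=\tilde\alpha-\alpha$ is a partition with
\[
|\delta|=l(n-1),\qquad\delta_1\leq l,\qquad\delta_1\equiv\cdots\equiv\delta_d\equiv l\pmod 2.
\]
It is enough to show that $f_{\tilde\alpha}$ is a consequence of $f_{\alpha}$.

Let $G_t$ be the Gram determinant of $x_1,\ldots,x_t$, with $G_0=1$, and put
\[
\Delta=\det(x_1,\ldots,x_d)^{\delta_d}\prod_{t=1}^nG_t^{(\delta_t-\delta_{t+1})/2}.
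\]
Let $i$ be the least index with $\delta_i<l$. Then $i\leq n$ and $G_{i-1}$ divides $\Delta$.
Let $x_i^{\perp}$ be the component of $x_i$ orthogonal to $x_1,\ldots,x_{i-1}$, a rational function with denominator $G_{i-1}$.
The polynomial function $\langle y,\Delta x_i^{\perp}\rangle\in R_l^{(1)}$ is a highest weight vector of weight $\delta+e_i\in\cA_l$.
The module $N(\delta+e_i)$ occurs only once in $R_l^{(1)}$, and it occurs in $Q_l^{(1)}$.
Hence $\Delta x_i^{\perp}$ is the value of a polynomial $h\in F_l$.

The derivation of $F$ which sends $x_i$ to $h$ and the other variables to $0$ preserves verbal ideals.
The derivatives of $f_{\alpha}$ with respect to $x_i$ in the directions $x_1,\ldots,x_{i-1}$ vanish, so this derivation sends $f_{\alpha}$ to $\alpha_i\Delta f_{\alpha}$.
Here $\alpha_i\geq\alpha_n>0$, because $|\alpha|>k(n-1)$. We have obtained a nonzero highest weight vector of weight $\tilde\alpha$.
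\end{proof}

\section{Reduction to four brackets}

In this section $k\geq 3$, $\lambda$ is an arbitrary partition of $k(n-1)+2$, and
\[
\varphi:C_k\to N(\lambda)
\]
is a homomorphism which vanishes on $J_k$. Then $\varphi\gamma$ induces a homomorphism
\[
\varphi_1:Q_{k-1}^{(1)}\otimes W\to N(\lambda).
\]
Let $\supp\varphi$ be the set of those $\alpha\in\cA_{k-1}$ for which $\varphi_1(N(\alpha)\otimes W)\neq 0$.
Every such $\alpha$ satisfies $\alpha\prec\lambda$. By Lemma \ref{trees} (ii), if the support is empty, then $\varphi=0$.
By Proposition \ref{decomposition}, the projection $\pi_{\beta}:C_k\to Q_k\to N(\beta)$, $\beta\in\cB_k$, has support $\{\alpha\mid\alpha^+=\beta\}$.

\begin{lemma}\label{ends}
{\rm (i)} Let $\beta\in\cB_k$, $p<q\leq d$ and $\beta_p<k$, and suppose that $\kappa=\beta-2\cdot\one+e_p+e_q$ is a partition.
If $\supp\varphi$ meets $\cM(\kappa,\beta)$, then
\[
\cM(\kappa,\lambda)=\cM(\kappa,\beta)\subseteq\supp\varphi.
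\]

{\rm (ii)} Suppose that all elements of $\supp\varphi$ have exactly $n$ nonzero parts. If $\alpha\in\supp\varphi$ and $\kappa=\alpha-(1^n)$, then $\cM(\kappa,\lambda)=\{\alpha\}$.
\end{lemma}

\begin{proof}
In both cases put
\[
Y=\Hom(N(\kappa),Q_{k-2}^{(2)}),\qquad Z=\Hom(N(\kappa)\otimes W,Q_{k-1}^{(1)}).
\]
The space $Z$ is a direct sum of lines $Z_{\nu}$, where $\nu\in\cA_{k-1}$ and $\kappa\prec\nu$. Define
\[
\Gamma:Y\to Z,\quad\eta\mapsto\gamma(\eta\otimes 1),\qquad\Phi:Z\to H(\kappa,\lambda),\quad\zeta\mapsto\varphi_1(\zeta\otimes 1).
\]
By (\ref{nonzero}), $\Gamma$ is injective. The map $\Phi$ sends $Z_{\nu}$ onto $H_{\nu}$ if $\nu\in\supp\varphi$, and to $0$ otherwise.
If $g(y_1,y_2)\in C_{k-2}^{(2)}$ represents $\eta(w)$, then $\Phi\Gamma(\eta)$ sends
\[
w\otimes(u_1\wedge\cdots\wedge u_n)\otimes(v_1\wedge\cdots\wedge v_n)\quad\text{to}\quad\varphi\bigl(g([u_1,\ldots,u_n],[v_1,\ldots,v_n])\bigr).
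\]
Hence $\Phi\Gamma$ intertwines the exchange of $y_1$ and $y_2$ with $\tau$.

(i) We have $\kappa_1\leq k-2$, and $p,q$ are the only indices $i\leq d$ with $\kappa_i\not\equiv k\pmod 2$.
So $\kappa+e_p+e_q$ is the only element of $\cB_{k-2}$ which contains $\kappa$.
By the branching rule, $\dim Y=2$ if $\kappa_p>\kappa_q$, and $\dim Y=1$ if $\kappa_p=\kappa_q$.
The partitions $\nu\in\cA_{k-1}$ with $\kappa\prec\nu$ are $\kappa+\one-e_q$ and, if $\kappa_p>\kappa_q$, also $\kappa+\one-e_p$.
Thus $\Gamma$ is bijective.

The same partitions form the set $\cM(\kappa,\beta)$, and they satisfy $\nu^+=\beta$.
Therefore the map $\Psi:Z\to H(\kappa,\beta)$, built from $\pi_{\beta}$ in the same way as $\Phi$ from $\varphi$, is bijective. The map
\[
\Phi\Psi^{-1}=(\Phi\Gamma)(\Psi\Gamma)^{-1}:H(\kappa,\beta)\to H(\kappa,\lambda)
\]
is nonzero and commutes with $\tau$. Its kernel and image are coordinate subspaces. By Lemma \ref{flip} it is bijective, which proves (i).

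(ii) By Lemma \ref{trees} (ii), $N(\alpha)$ lies in $\gamma(Q_{k-2}^{(2)}\otimes W)$.
Since $\kappa$ is the only partition with $\kappa\prec\alpha$, some element of $\Gamma(Y)$ has a nonzero component in $Z_{\alpha}$.
Also, $\alpha$ is the only element $\nu$ of the support with $\kappa\prec\nu$.
Hence $\Phi\Gamma(Y)=H_{\alpha}$. This line is $\tau$-invariant, and Lemma \ref{flip} applies.
\end{proof}

\begin{proposition}\label{reduction}
We have $I_k=J_k$ for $k=3$ and for all $k\geq 5$. The module $I_4/J_4$ is either zero or isomorphic to $N(\omega)$, where $\omega=(4^{n-2},3,1,1,1)$.
\end{proposition}

\begin{proof}
If $\lambda\in\cB_k$, fix $\alpha^{\ast}\in\cA_{k-1}$ with $(\alpha^{\ast})^+=\lambda$. If $k=4$ and $\lambda=\omega$, put $\alpha^{\ast}=(3^{n-2},2,1,1)$.
In these two situations we assume that $\alpha^{\ast}\notin\supp\varphi$, which by the Pieri rule is one linear condition on $\varphi$.
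For all other $\lambda$ we assume nothing. We shall prove that $\varphi=0$.
Then $N(\lambda)$ occurs in $C_k/J_k$ at most once in the two situations, and does not occur otherwise.
In view of Proposition \ref{decomposition}, this is the required statement.

First consider the elements of $C_k$ of weight $(k^{n-1},1,1)$. In a nonzero tree of this weight every inner vertex is adjacent to $x_1,\ldots,x_{n-1}$,
so the inner vertices form a path from $x_n$ to $x_{n+1}$. Hence the weight space has dimension at most $1$,
and at most one of $N(k^{n-1},2)$ and $N(k^{n-1},1,1)$ occurs in $C_k$. One of these two partitions lies in $\cB_k$. So we may assume:
\begin{equation}\label{parity}
\text{if $\lambda=(k^{n-1},2)$ or $\lambda=(k^{n-1},1,1)$, then $\lambda\in\cB_k$.}
\end{equation}

Suppose that $\alpha\in\supp\varphi$ and put $\beta=\alpha^+$. We consider three cases.

\smallskip
{\it Case 1. $\beta_d>0$ and $\beta$ has at least two admissible indices.}
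Write $\alpha(p)=\beta-\one+e_p$ for admissible $p$, and let $q$ be the largest admissible index.
If $\beta_d=1$, then $q=d$, since otherwise (\ref{size}) gives $\beta=(k^{n-1},1,1)$, which has only one admissible index.
Therefore $\kappa=\beta-2\cdot\one+e_p+e_q$ is a partition for every admissible $p<q$, and $\cM(\kappa,\beta)=\{\alpha(p),\alpha(q)\}$.
By Lemma \ref{ends} (i), if one of $\alpha(p)$, $\alpha(q)$ is in the support, then so is the other.
Hence the support contains $\alpha(p)$ for all admissible $p$, and so $\lambda\neq\beta$ by the assumption on $\alpha^{\ast}$.

Fix an admissible $p<q$. The lemma also gives $\cM(\kappa,\lambda)=\{\alpha(p),\alpha(q)\}$. Consequently
\[
\lambda_p=\beta_p,\qquad\lambda_q=\beta_q,\qquad\beta_i-1\leq\lambda_i\leq\beta_i\quad(i\leq d).
\]
As $\lambda\neq\beta$ and $|\lambda|=|\beta|$, we have $\lambda_{d+1}=1$ and $\lambda_i=\beta_i-1$ for some $i\leq d$. Take the largest such $i$.
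If $\beta_d\geq 2$, then $\beta-\one+e_{d+1}$ is a third element of $\cM(\kappa,\lambda)$.
If $\beta_d=1$, then $i<q=d$ and $\beta_{i+1}=\lambda_{i+1}<\beta_i$, so $\beta_{i+1}\leq\beta_i-2$.
Then $\alpha(d)-e_i+e_{d+1}$ is a third element of $\cM(\kappa,\lambda)$. Both possibilities are contradictory.

\smallskip
{\it Case 2. $\beta_d>0$ and $\beta$ has only one admissible index $p$.} Then
\[
\beta=(k^{p-1},m^a),\qquad\alpha=((k-1)^{p-1},m,(m-1)^{a-1}),
\]
where $a=d-p+1$ and $1\leq m\leq k-2$. By (\ref{size}), $a(k-m)=2(k-1)$. So $a\geq 2$, with equality exactly when $m=1$.
Hence $\kappa=\beta-2\cdot\one+e_p+e_{p+1}$ is a partition, and Lemma \ref{ends} (i) gives $\cM(\kappa,\lambda)=\{\alpha\}$.

Let $O=\{i\leq d\mid\lambda_i=\alpha_i\}$. Then $\lambda$ has $|O|-1$ nonzero parts after the $d$-th one.
If $O$ contains an index less than $p$, then it contains $p-1$. If it contains some $i>p$, then it contains $i,\ldots,d$.
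Let $i\in O$, $i\neq p+1$, and let $j\in\{p+1,d+1\}$ satisfy $\lambda_j>\alpha_j$. Then
\begin{equation}\label{forbidden}
\alpha-e_i+e_j\quad\text{is not a partition,}
\end{equation}
because otherwise it would be a second element of $\cM(\kappa,\lambda)$.

Suppose that $p+1\notin O$. With $j=p+1$, condition (\ref{forbidden}) excludes $p-1$ from $O$, and it excludes $d$ if $a\geq 3$.
So $O=\{p\}$, $\lambda=\beta$ and $\alpha=\alpha^{\ast}$, a contradiction.

Thus $p+1,\ldots,d\in O$. If $|O|=1$, then $a=2$, $\beta=(k^{n-1},1,1)$ and $\lambda=(k^{n-1},2)$, which contradicts (\ref{parity}).
So $\lambda_{d+1}=1$. Then $m-1=\lambda_d\geq 1$ and $a\geq 3$.
With $j=d+1$, condition (\ref{forbidden}) excludes $p-1$ and $p$ from $O$, and for $i=d$ it gives $m=2$.
Now $k$ is even and $a(k-2)=2(k-1)$, whence $k=4$ and $a=3$.
We obtain $\lambda=\omega$ and $\alpha=(3^{n-2},2,1,1)=\alpha^{\ast}$, again a contradiction.

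\smallskip
{\it Case 3. $\beta_d=0$.}
By the first two cases all elements of the support are of this kind, so they have exactly $n$ nonzero parts.
Lemma \ref{ends} (ii) gives $\cM(\kappa,\lambda)=\{\alpha\}$ for $\kappa=\alpha-(1^n)$.
If $\lambda=\beta$, then $\alpha=\alpha^{\ast}$, which is excluded. So $\lambda_d=1$ and the set $O=\{i\leq n\mid\lambda_i=\alpha_i\}$ is nonempty.
As before, $\alpha-e_i+e_d$ is not a partition for $i\in O$.

Let $i$ be the largest element of $O$. If $i<n$, then $\alpha_i=\lambda_i\geq\lambda_{i+1}>\alpha_{i+1}$, and $\alpha-e_i+e_d$ is a partition.
Hence $i=n$, and then $\alpha_n=1$. This forces $\alpha=((k-1)^{n-1},1)$ and $\beta=(k^{n-1},2)$.
If $O$ had another element, it would contain $n-1$, but $\alpha-e_{n-1}+e_d$ is a partition.
So $O=\{n\}$ and $\lambda=(k^{n-1},1,1)$, which contradicts (\ref{parity}).

\smallskip
Therefore the support is empty and $\varphi=0$.
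\end{proof}

\section{Identities with four brackets}

\begin{lemma}\label{hold}
The algebra $A$ satisfies {\rm (\ref{cube})} and {\rm (\ref{standard})}.
\end{lemma}

\begin{proof}
On $A$ the operator $D$ is skew-symmetric. It is zero if $x_1,\ldots,x_{n-1}$ are linearly dependent, and it kills these vectors in any case.
So its rank is at most $2$ and $Dv=\langle b,v\rangle a-\langle a,v\rangle b$ for some $a,b\in A$. Then
$D^3=(\langle a,b\rangle^2-\langle a,a\rangle\langle b,b\rangle)D$ is a derivation.

The left side of (\ref{standard}) is zero if $z_1,\ldots,z_{n-2}$ are linearly dependent.
It is alternating in $x_1,\ldots,x_4$ and depends on them only modulo the span of the $z_i$.
Hence it vanishes in any algebra whenever the $n+2$ elements $z_1,\ldots,z_{n-2},x_1,\ldots,x_4$ are linearly dependent, as they are in $A$.
\end{proof}

Let $L$ be the free $n$-Lie algebra on $U$ and let $L_k$ be the image of $F_k$ in $L$. Clearly $T_0=T_1=0$.
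By the theorem of Friedmann, Hanlon, Stanley and Wachs \cite{FHSW}, $L_2\cong N(2^{n-1},1)$ is irreducible.
Since $F_2/T_2\neq 0$, the space $T_2$ consists of consequences of the defining identity of $n$-Lie algebras.
By Lemma \ref{trees} and Proposition \ref{reduction}, $T_k=T_k^0$ for $k=3$ and $k\geq 5$.
Hence $L_4=F_4/T_4^0$, and all identities of $A$ in $L$ follow from the submodule
\[
M=T_4/T_4^0\cong(I_4/J_4)^{(1)}
\]
of $L_4$. This module is either zero or isomorphic to $N(\omega^1)\oplus N(\omega^2)\oplus N(\omega^3)$, where
\[
\omega^1=(4^{n-2},3,1^2),\qquad\omega^2=(4^{n-2},2,1^3),\qquad\omega^3=(4^{n-3},3^2,1^3),
\]
and the last summand is absent for $n=2$. These partitions, together with those of $\cA_4$, are exactly the ones in the decomposition of $L_4$ found in \cite{FHW}.
We shall not need that result.

\begin{proposition}\label{generators}
The module $M$ is nonzero. The identity {\rm (\ref{cube})} generates its submodule $N(\omega^1)\oplus N(\omega^3)$.
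The submodule generated by {\rm (\ref{standard})} contains $N(\omega^2)$ and does not contain $N(\omega^1)$.
\end{proposition}

\begin{proof}
We abbreviate $z_1,\ldots,z_{n-2}$ by $z$. Let $G$ be a free Lie algebra of rank $4$.
On $B=G\oplus Kz_1\oplus\cdots\oplus Kz_{n-2}$ define an alternating bracket by $[z,a,b]=[a,b]$, $a,b\in G$, the brackets with three or more arguments in $G$ being zero.
The operator $\ad(z,a)$ is a derivation by the Jacobi identity. An operator $\ad$ with arguments $a,b\in G$ and all $z_t$ except $z_i$ maps $z_i$ into $G$,
and kills $G$ and the other $z_t$. It is a derivation, since both sides of the Leibniz rule vanish. So $B$ is an $n$-Lie algebra.

Specializing (\ref{cube}) and (\ref{standard}), we obtain the following elements of $M$, where now $D=\ad(z,x_1)$:
\begin{align*}
w_1&=D^3[z,x_2,x_3]-[z,D^3x_2,x_3]-[z,x_2,D^3x_3],\\
w_2&=\sum_{\sigma\in\mathrm{Sym}(4)}(-1)^{\sigma}D_{\sigma(1)}D_{\sigma(2)}D_{\sigma(3)}D_{\sigma(4)}x_1.
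\end{align*}
For the order $z_1,\ldots,z_{n-2},x_1,x_2,\ldots$ of the variables they have weights $\omega^1$ and $\omega^2$.
A raising operator which increases the degree in some $z_i$ kills them, because no variable has degree $5$ in $L_4$.
They are linear in $x_2,x_3$ and in $x_2,x_3,x_4$, respectively, and vanish when one of these variables is replaced by the preceding one.
Thus $w_1$ and $w_2$ are highest weight vectors, provided that they are nonzero.

Evaluate them in $B$, taking for the $x_i$ the free generators of $G$. The value of $w_1$ is
$3[D^2x_2,Dx_3]+3[Dx_2,D^2x_3]$. It is nonzero, since the elements $D^tx_2$, $D^tx_3$, $t\geq 0$, freely generate a Lie subalgebra.
If the value of $w_2$ were zero, then the Lie polynomial $\sum(-1)^{\sigma}\ad x_{\sigma(1)}\cdots\ad x_{\sigma(4)}\,y$ would be alternating in all five variables,
and hence zero by the Jacobi identity. But its associative expansion contains $x_1x_2x_3x_4y$ with coefficient $1$.

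So $M\neq 0$ and $I_4/J_4\cong N(\omega)$. The identity (\ref{cube}) yields $N(\omega^1)$, and (\ref{standard}) yields $N(\omega^2)$.
By the proof of Lemma \ref{hold}, the submodule generated by (\ref{standard}) has no nonzero elements in $n+1$ variables. Hence it does not contain $w_1$.

It remains to find the other components generated by (\ref{cube}). Return to $D=\ad(x_1,\ldots,x_{n-1})$ and let $f$ be the difference of the two sides of (\ref{cube}).
In $C$ we have $\langle u,Dv\rangle=-\langle v,Du\rangle$. Together with (\ref{move}) this gives
\[
\langle y_0,f\rangle=-\sum_{i=0}^n(y_0,\ldots,D^3y_i,\ldots,y_n),
\]
which is alternating in $y_0,\ldots,y_n$. With respect to $x_1,\ldots,x_{n-1}$ it is a highest weight vector of weight $(3^{n-1})$.
Let $v$ be the image of its complete linearization in the multilinear part $S(\omega)$ of $I_4/J_4$.
Then $v\neq 0$, and $v$ has type $S(3^{n-1})$ for the permutations of the $3(n-1)$ variables which come from the $x_i$.
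The diagram $\omega^2$ does not contain $(3^{n-1})$. So, for the stabilizer of $y_0$, the vector $v$ has components only in $S(\omega^1)$ and $S(\omega^3)$.
We must show that the latter is nonzero for $n\geq 3$.

The sum of all transpositions acts on $S(\mu)$ as the sum $c(\mu)$ of the contents $j-i$ of the boxes $(i,j)$ of $\mu$ \cite[I.7, Example 7]{M}.
Let $X_i$ be the sum of the transpositions which move $y_i$. Then $X_0+\cdots+X_n$ is the sum of all transpositions,
minus the sum of those of two $x$-variables, plus the sum of those of two $y$-variables. It multiplies $v$ by
\begin{align*}
c(\omega)-c(3^{n-1})-\binom{n+1}{2}&=\sum_{i=1}^{n-2}(4-i)+\sum_{i=n}^{n+2}(1-i)-\binom{n+1}{2}\\
&=-(n+1)^2+4(n-2).
\end{align*}
If $v$ belonged to $S(\omega^1)$, we would have $X_0v=(c(\omega)-c(\omega^1))v=-(n+1)v$.
Since $v$ is alternating in the $y_i$, the same would hold for every $X_i$, and therefore $n=2$.
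Hence for $n\geq 3$ the identity (\ref{cube}) yields $N(\omega^3)$ as well.

This proves the proposition. It shows that (\ref{cube}) and (\ref{standard}) together generate $M$ and that neither of them does so alone.
Thus they form a basis of the identities of $A$. By Proposition \ref{acc} every subvariety is then finitely based, and the theorem is proved.
\end{proof}

\end{document}
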